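\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\di}{\underline{\mathrm{dens}}\,}
\newcommand{\ds}{\overline{\mathrm{dens}}\,}
\newcommand{\bd}{\overline{\mathrm{Bd}}\,}
\newcommand{\nt}[3]{\mathcal N_{#1}(#2,#3)}
\newcommand{\uf}{$\mathcal U$-frequent}
\DeclareMathOperator{\URec}{URec}
\DeclareMathOperator{\FRec}{FRec}
\DeclareMathOperator{\UFRec}{UFRec}
\DeclareMathOperator{\RRec}{RRec}

\begin{document}

\title[Inverses of frequently recurrent operators]{Frequently recurrent operators whose inverses are not frequently recurrent}
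\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On each of the spaces $\ell^1$ and $c_0$, we construct an invertible frequently hypercyclic operator whose inverse has no non-zero frequently recurrent vector, and an invertible \uf ly hypercyclic operator whose inverse has no non-zero \uf ly recurrent vector. As uniform and reiterative recurrence do pass to inverses, this settles all four cases of a question of Bonilla, Grosse-Erdmann, L\'opez-Mart\'inez and Peris. It follows that, on a Banach space with an unconditional basis, frequent (or \uf) recurrence always passes to inverses if and only if the space is reflexive.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real or complex separable Banach space, and let $T$ be a bounded linear operator on $X$. This note deals with invertible operators, and with how much of their recurrence survives when time is reversed. For $x\in X$ and $U\subseteq X$, put $\nt{T}{x}{U}=\{n\ge1\,;\,T^nx\in U\}$. The size of a subset $A$ of $\N=\{1,2,\dots\}$ is measured by its lower density, its upper density and its upper Banach density:
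\begin{align*}
\di A&=\liminf_{N\to\infty}\frac1N\,\#\bigl(A\cap[1,N]\bigr),\\
\ds A&=\limsup_{N\to\infty}\frac1N\,\#\bigl(A\cap[1,N]\bigr),\\
\bd A&=\lim_{N\to\infty}\,\sup_{m\ge0}\frac1N\,\#\bigl(A\cap[m+1,m+N]\bigr).
\end{align*}
A vector $x$ is \emph{uniformly recurrent} if $\nt{T}{x}{U}$ is infinite and has bounded gaps for every neighbourhood $U$ of $x$. It is \emph{frequently recurrent}, \emph{\uf ly recurrent} or \emph{reiteratively recurrent} if all these sets have, respectively, positive lower, upper or upper Banach density. The corresponding sets of vectors satisfy
\[
\URec(T)\subseteq\FRec(T)\subseteq\UFRec(T)\subseteq\RRec(T),
\]
and $T$ itself is given one of these four names when the corresponding set is dense in $X$. If there is a vector $x$ such that $\nt{T}{x}{U}$ has positive lower (resp.\ upper) density for every non-empty open set $U$, then $T$ is \emph{frequently hypercyclic} \cite{BG} (resp.\ \emph{\uf ly hypercyclic}). Such an operator is frequently (resp.\ \uf ly) recurrent, since all the iterates of $x$ have the same property as $x$. Background can be found in \cite{BM}, \cite{GEP} and \cite{BGLP}.

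\medskip
Ordinary hypercyclicity is inherited by inverses, and so is ordinary recurrence \cite{CMP}. Bonilla, Grosse-Erdmann, L\'opez-Mart\'inez and Peris asked the following in \cite[Question 2.14]{BGLP}.

\begin{question}\label{Q}
Suppose that an invertible operator $T$ on a Fr\'echet space is reiteratively, \uf ly, frequently or uniformly recurrent. Must $T^{-1}$ have the same property?
\end{question}

Two of the four cases turn out to have nothing to do with linearity. The answer is positive for uniform and for reiterative recurrence, by the first two assertions below.

\begin{proposition}\label{P}
Let $T$ be a homeomorphism of a complete metric space. Then
\begin{enumerate}
\item[(a)] $\URec(T)=\URec(T^{-1})$;
\item[(b)] $\RRec(T)\subseteq\overline{\RRec(T^{-1})}$;
\item[(c)] $\FRec(T)\subseteq\overline{\UFRec(T^{-1})}$.
\end{enumerate}
\end{proposition}

Assertions (b) and (c) come from running, on an orbit closure, the Baire category arguments used for hypercyclicity by Bonilla and Grosse-Erdmann \cite{BoGE} and by Bayart and Ruzsa \cite{BR}. The substance of Question \ref{Q} lies in the two remaining cases.

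\medskip
The main progress on these is due to Grivaux and L\'opez-Mart\'inez \cite{GLM}. They proved that if $X$ is reflexive, or more generally if $T$ is an adjoint operator on a separable dual space, then each of frequent, \uf\ and reiterative recurrence of $T$ is equivalent to the existence of a $T$-invariant Borel probability measure with full support. Since $T$ and $T^{-1}$ have the same invariant measures, the answer is positive for such operators.

In the opposite direction, Menet showed that neither \uf\ hypercyclicity \cite{M1} nor frequent hypercyclicity \cite{M2} passes to inverses. The operators of \cite{M1} have a dense set of periodic points, so their inverses are even uniformly recurrent. The operator of \cite{M2}, which acts on $\ell^1$, is the closest earlier example. The result proved there concerns hypercyclic vectors, and Question \ref{Q} was raised after it, but it is conceivable that its estimates can be adapted to give assertion (a) below for $X=\ell^1$. That construction is however tied to $\ell^1$, and by Proposition \ref{P}(c) it cannot bear on \uf\ recurrence.

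\medskip
We show that the answer is negative in both remaining cases, in the strongest possible sense.

\begin{theorem}\label{T}
Let $X$ be either $\ell^1$ or $c_0$.
\begin{enumerate}
\item[(a)] There is an invertible frequently hypercyclic operator $T$ on $X$ such that $\FRec(T^{-1})=\{0\}$.
\item[(b)] There is an invertible \uf ly hypercyclic operator $T$ on $X$ such that $\UFRec(T^{-1})=\{0\}$.
\end{enumerate}
\end{theorem}

Having examples on both spaces shows that the reflexivity assumption of \cite{GLM} is the right one.

\begin{corollary}\label{C}
For a Banach space $X$ with an unconditional basis, the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is reflexive;
\item[(b)] every invertible frequently recurrent operator on $X$ has a frequently recurrent inverse;
\item[(c)] every invertible \uf ly recurrent operator on $X$ has a \uf ly recurrent inverse.
\end{enumerate}
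\end{corollary}

Indeed, (a) implies (b) and (c) by \cite{GLM}. If $X$ is not reflexive, then $X=Y\oplus Y'$ with $Y$ isomorphic to $\ell^1$ or $c_0$, by James' theorems on unconditional bases \cite[Section 3.3]{AK}. Let $T$ be one of the two operators on $Y$ given by Theorem \ref{T}. Then $T\oplus I_{Y'}$ is frequently (resp.\ \uf ly) recurrent, while all the corresponding recurrent vectors of its inverse lie in $Y'$.

\medskip
The proof of Theorem \ref{T} uses an idea from Grivaux's construction \cite{G} of frequently hypercyclic vectors with irregularly visiting orbits. It is to confine the visits to each target to blocks of integers lying at only some of the geometric scales. The lower density remains positive as long as these scales have bounded gaps. We also observe orbits through a functional which, like the one in \cite{G}, vanishes on all but finitely many iterates of the generating vectors, so that each return can be traced to the terms producing it.

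In \cite{G} the operator is given, and the irregularity belongs to one vector. Here it is built into the operator. Each scale has its own bilateral shift, which erases what the previous ones have done and then carries out the visits of that scale. A shift is erased shortly \emph{after} it has been used, and this has no counterpart in backward time.

Some other ingredients are also borrowed. Defining an operator by prescribing an orbit in a triangular basis goes back to Read \cite{R}. Blocks which cancel earlier blocks are a feature of operators of C-type (see \cite{GMM}), and couplings which do not tend to zero are used on $\ell^1$ in \cite{M2}. Weights which are small along arithmetic progressions are used on $c_0$ in \cite{BR}.

Theorem \ref{T} is proved in Section \ref{S2}. Section \ref{S3} contains the proof of Proposition \ref{P}, a few remarks and two questions. All intervals are intervals of integers, and $d(n,A)$ is the distance from $n\in\Z$ to $A\subseteq\Z$.

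\section{Proof of Theorem \ref{T}}\label{S2}

The four operators come from a single construction. It depends on the choice between $\ell^1$ and $c_0$, and on a sequence of integers $(t_k)_{k\ge0}$ such that
\begin{equation}\label{scales}
t_0=2^{10}\qquad\text{and}\qquad 2^{10}t_k\le t_{k+1}\le t_k^2\quad\text{for every }k\ge0.
\end{equation}
This sequence will only be specified at the end of the section. The inequalities $2^k\le t_{k-1}$ and $t_k^{10}\le 2^{t_k}$ will be used without comment.

\medskip
We begin with the visiting times. For $p\ge1$, set
\[
R_p=2^pt_{p+1}\qquad\text{and}\qquad J_p=\{k\ge1\,;\,k\equiv2^{p-1}\ (\mathrm{mod}\ 2^p)\ \text{and}\ t_{k-1}\ge R_p\}.
\]
The sets $J_p$ are pairwise disjoint infinite arithmetic progressions, and $R_p\ge2^{p+10}t_p$. If $k\in J_p$, then $p<k$; we write $p(k)=p$ and put
\[
D_k=2R_p\Z\cap[2t_k,3t_k],\qquad\text{so that}\qquad \frac{t_k}{4R_p}\le\#D_k\le\frac{t_k}{R_p}.
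\]
If $k$ belongs to no $J_p$, we put $D_k=\emptyset$, and every term involving $p(k)$ is to be omitted. For $s\in D_k$, let
\[
I_{k,s}=\begin{cases}
[s-R_{p(k)},\,s+R_{p(k)})&\text{in the case of }\ell^1,\\
[t_k,+\infty)&\text{in the case of }c_0.
\end{cases}
\]
In the case of $\ell^1$, these intervals are pairwise disjoint and lie in $(t_k,4t_k)$.

\medskip
Let $E$ be a vector space with algebraic basis $(u_{k,n})_{k\ge1,\,n\in\Z}$ and coordinate functionals $u_{k,n}^*$. We call $k$ the \emph{row} and $n$ the \emph{position} of $u_{k,n}$. Let $E_k$ be the span of the first $k$ rows, with $E_0=\{0\}$. The \emph{mass} of $v\in E$ is the sum of the moduli of its coordinates. We say that $v$ is \emph{located within $L$ of $m$} if all its non-zero coordinates have their position in $[m-L,m+L]$.

Choose a sequence $(y_p)_{p\ge1}$ in which every vector of $E$ with rational coordinates (in $\mathbb Q+i\mathbb Q$ in the complex case) occurs infinitely often. Inserting zeros if necessary, we may assume that $y_p$ belongs to $E_p$, has mass at most $p$, and is located within $p$ of $0$. Set also $h_0=0$ and $h_k=u_{1,0}+\dots+u_{k,0}$.

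We define a linear bijection $T$ of $E$ row by row. Once $T$ is a bijection of $E_{k-1}$, we consider the vectors
\begin{equation}\label{rho}
\rho_k(n)=\one_{\{n<t_k\}}\,T^nh_{k-1}+\sum_{s\in D_k}\one_{I_{k,s}}(n)\,T^{n-s}y_{p(k)}\in E_{k-1},\qquad n\in\Z.
\end{equation}
The vectors $u_{k,n}+\rho_k(n)$, $n\in\Z$, form a basis of a complement of $E_{k-1}$ in $E_k$, and we let $T$ map each of them to the next one. Since $\rho_k(0)=h_{k-1}$, we have for all $m,n\in\Z$
\begin{align}
T^nh_k&=u_{k,n}+\rho_k(n),\label{orbit}\\
T^mu_{k,n}&=u_{k,n+m}+\rho_k(n+m)-T^m\rho_k(n).\label{powers}
\end{align}

\begin{fact}\label{F}
Let $k,p\ge1$ and $m,n\in\Z$. The vectors $T^mu_{k,n}$ and $T^{m+n}h_k$ have mass at most $t_k$ and are located within $4t_k$ of $m+n$. The vector $T^my_p$ has mass at most $pt_p$ and is located within $5t_p$ of $m$.
\end{fact}

\begin{proof}
The second statement follows from the first one for the rows $1,\dots,p$, so we may prove both by induction on $k$. By \eqref{rho}, $T^m\rho_k(n)$ is either $T^{m+n}h_{k-1}$, or a sum of at most $t_k/R_p$ vectors $T^{m+n-s}y_p$ with $p=p(k)<k$ and $0\le s\le3t_k$. Now $t_{k-1}\le t_k/4$, $pt_p\le R_p/4$ and $5t_p\le t_k$. So in both cases $T^m\rho_k(n)$ has mass at most $t_k/4$ and is located within $4t_k$ of $m+n$. The same holds for $\rho_k(m+n)$, and we conclude by \eqref{orbit} and \eqref{powers}.
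\end{proof}

The operator $T$ differs from the shift $u_{k,n}\mapsto u_{k,n+1}$ by the \emph{jumps} $\Delta_k(n)=\rho_k(n)-T\rho_k(n-1)$:
\begin{equation}\label{step}
Tu_{k,n-1}=u_{k,n}+\Delta_k(n),\qquad T^{-1}u_{k,n}=u_{k,n-1}-T^{-1}\Delta_k(n).
\end{equation}
By \eqref{rho} and \eqref{orbit}, there are only two kinds of non-zero jumps.
\begin{enumerate}
\item[(J1)] For $k\ge2$, $\Delta_k(t_k)=\rho_k(t_k)-u_{k-1,t_k}-\rho_{k-1}(t_k)$.
\item[(J2)] In the case of $\ell^1$ only, if $n=s\pm R_p$ with $s\in D_k$ and $p=p(k)$, then $\Delta_k(n)$ is $T^{-R_p}y_p$, or $-T^{R_p}y_p$, or the sum of these two vectors.
\end{enumerate}

\medskip
We now define the norm. Set
\[
H_k=2^{t_{k-1}},\qquad A_k=[0,3t_{k-1}],\qquad Q_q=2R_q\Z\setminus\{0\},
\]
and
\begin{equation}\label{weights}
w_k(n)=\min\Bigl\{H_k,\ \ 2^{\,d(n,A_k)-k},\ \ 2^{\,d(n,D_k)-p(k)},\ \ \min_{q\ge k}2^{\,d(n,Q_q)-6t_q}\Bigr\}.
\end{equation}
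The last minimum is attained, because $d(n,Q_q)\ge2R_q-|n|$. The second and third terms are at least $H_k$ as soon as the distance appearing in them is at least $2t_{k-1}$. The term of index $q$ is at least $H_k$ as soon as $d(n,Q_q)\ge7t_q$, and this holds for all $q\ge k$ when $|n|\le2^{k+2}t_k$. We thus have the following properties.
\begin{enumerate}
\item[(W1)] $0<w_k(n)\le H_k$ and $\frac12\le w_k(n+1)/w_k(n)\le2$ for all $n$.
\item[(W2)] $w_k(n)=H_k$ if $-2^kt_k\le n\le-2t_{k-1}$.
\item[(W3)] Suppose that $n\ge t_k$ and that $d(n,Q_q)\ge7t_q$ for every $q\ge k$; the latter is automatic if $n\le4t_k$. Then
\[
w_k(n)=\min\bigl\{H_k,\,2^{\,d(n,D_k)-p(k)}\bigr\},
\]
which equals $H_k$ when $n=t_k$ or $n\ge4t_k$.
\end{enumerate}
Let $X$ be the completion of $E$ for the norm
\[
\Bigl\|\sum a_{k,n}u_{k,n}\Bigr\|=\begin{cases}
\sum_{k,n}|a_{k,n}|\,w_k(n)&\text{in the case of }\ell^1,\\
\sup_{k,n}|a_{k,n}|\,w_k(n)&\text{in the case of }c_0.
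\end{cases}
\]
Then $X$ is isometric to $\ell^1$ or to $c_0$. By (W1), a vector of $E_k$ has norm at most $H_k$ times its mass.

\begin{lemma}\label{L1}
The map $T$ extends to an invertible bounded operator on $X$.
\end{lemma}

\begin{proof}
It suffices to show that $T$ and $T^{-1}$ are bounded on $E$. The two shifts $u_{k,n}\mapsto u_{k,n\pm1}$ have norm at most $2$ by (W1), so we only have to consider the jumps in \eqref{step}.

The vectors $\Delta_k(t_k)$ and $T^{-1}\Delta_k(t_k)$ belong to $E_{k-1}$, and have mass at most $t_k$ by \eqref{step} and Fact \ref{F}. Their norms are thus at most $t_kH_{k-1}$. On the other hand $w_k(t_k)=H_k$ and $w_k(t_k-1)\ge H_k/2$. Since
\[
\sum_{k\ge2}\frac{t_kH_{k-1}}{H_k}\le\sum_{k\ge2}t_{k-1}^2\,2^{-t_{k-1}/2}<\infty,
\]
the jumps (J1) contribute to $T$ and to $T^{-1}$ a norm convergent series of rank one operators.

Consider now a jump (J2). By Fact \ref{F}, both $\Delta_k(n)$ and $T^{-1}\Delta_k(n)$ have norm at most $2pt_pH_p\le2^{2t_p}$. Since $d(n,D_k)=R_p\le t_{k-1}$, (W3) gives $w_k(n)=2^{R_p-p}\ge2^{2t_p}$. So these two vectors have norm at most $\|u_{k,n}\|\le2\|u_{k,n-1}\|$. These jumps occur only in the case of $\ell^1$, where such a bound on the basis vectors is enough.
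\end{proof}

As $\|u_{k,0}\|\le2^{-k}$, we may define
\[
x=\sum_{k\ge1}u_{k,0}\in X.
\]

\begin{lemma}\label{L2}
If $k\in J_p$ and $s\in D_k$, then $\|T^sx-y_p\|\le3\cdot2^{-p}$. Consequently $T$ is \uf ly hypercyclic, and it is frequently hypercyclic if the ratios $t_{k+1}/t_k$ are bounded.
\end{lemma}

\begin{proof}
For $l>k$ we have $s\in A_l$ and $s<t_l$. Hence $T^su_{l,0}=u_{l,s}$ by \eqref{powers}, and this vector has norm at most $2^{-l}$. By \eqref{orbit},
\[
T^sx=\rho_k(s)+u_{k,s}+\sum_{l>k}u_{l,s},
\]
and each of the last two terms has norm at most $2^{-p}$. In the case of $\ell^1$, $\rho_k(s)=y_p$. In the case of $c_0$,
\[
\rho_k(s)-y_p=\sum_{s'\in D_k\setminus\{s\}}T^{s-s'}y_p.
\]
The integers $s-s'$ are distinct elements of $Q_p$. By Fact \ref{F}, the terms of this sum have disjoint supports, lying in the first $p$ rows and within $5t_p$ of $Q_p$. The weights there are at most $2^{-t_p}$, by the term $q=p$ in \eqref{weights}. Hence $\|\rho_k(s)-y_p\|\le pt_p2^{-t_p}\le2^{-p}$, and the first assertion follows.

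Every non-empty open set $U$ contains the closed ball of centre $y_p$ and radius $3\cdot2^{-p}$ for some $p$. For this $p$ and every $k\in J_p$, the set $\nt{T}{x}{U}$ has at least $t_k/(4R_p)$ elements in $[1,3t_k]$, so its upper density is positive. Suppose now that $t_{k+1}/t_k\le b$ for all $k$. Given a large integer $N$, let $k$ be the largest element of $J_p$ with $3t_k\le N$. Since $k+2^p\in J_p$, we have $N<3b^{2^p}t_k$. Thus $\di\nt{T}{x}{U}\ge(12\,b^{2^p}R_p)^{-1}$.
\end{proof}

We turn to backward orbits. The next lemma is where the direction of time matters: a coordinate which sits among the visiting times of its row cannot be erased before it has spent a long time under a large weight.

\begin{lemma}\label{L3}
Let $\xi\in X$, $k\ge1$ and $n\in[t_k,4t_k]$. Then
\[
\|T^{-m}\xi\|\ge H_k\,|u_{k,n}^*(\xi)|\qquad\text{whenever}\quad n+2t_{k-1}\le m\le2^kt_k.
\]
\end{lemma}

\begin{proof}
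By (J1), (J2) and \eqref{rho}, every jump is a linear combination of vectors $u_{l,t_{l+1}}$ and of vectors $T^iy_p$ with $|i|\ge R_p$. For (J1), this uses that $|t_l-s|\ge t_l\ge R_{p(l)}$ when $s\in D_l$, and that $t_l-s\ge t_{l-1}\ge R_{p(l-1)}$ when $s\in D_{l-1}$.

A vector $T^iy_p$ with $|i|\ge R_p$ can have a non-zero coordinate in row $k$ only if $p\ge k$. By Fact \ref{F}, the position of this coordinate then has modulus at least $R_p-5t_p>2^{k+2}t_k$. Also $t_{k+1}>4t_k$. So $u_{k,j}^*$ vanishes on all the jumps when $-2^kt_k\le j\le4t_k$, and \eqref{step} gives
\[
u_{k,j}^*\circ T=u_{k,j-1}^*\qquad\text{for these }j.
\]
Iterating, we obtain $u_{k,n}^*(\xi)=u_{k,n-m}^*(T^{-m}\xi)$. Finally $w_k(n-m)=H_k$ by (W2).
\end{proof}

Given $\xi=\sum a_{k,n}u_{k,n}\in X$, let $\mathcal K(\xi)$ be the set of all $k$ such that $|a_{k,n}|\ge t_k^{-3}$ for some $n\in[t_k,4t_k]$. Denote by $n_k$ the smallest such $n$, and put
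\[
Z(\xi)=\bigcup_{k\in\mathcal K(\xi)}[n_k-5t_{k-1},\,n_k+5t_{k-1}].
\]
Note that $t_k^{-3}H_k\ge t_{k-1}^{-6}2^{t_{k-1}}$ tends to infinity.

\begin{lemma}\label{L4}
Every non-zero vector $\xi\in X$ has a bounded neighbourhood $U$ such that $\ds\nt{T^{-1}}{\xi}{U}\le\ds Z(\xi)$.
\end{lemma}

\begin{proof}
Choose a coordinate functional $\phi=u_{k_0,n_0}^*$ with $\delta=\frac12|\phi(\xi)|>0$, and set
\[
U=\{\eta\in X\,;\,\|\eta\|<2\|\xi\|\ \text{and}\ |\phi(\eta)|>\delta\},\qquad G=\nt{T^{-1}}{\xi}{U}.
\]
Fix $P\ge\max(k_0,3)$ with $t_P\ge|n_0|$, and let
\[
F=\{m\ge1\,;\,d(m,Q_q)\le12t_q\ \text{for some}\ q\ge P\}.
\]
For each $q$, at most $25t_qN/R_q$ elements of $[1,N]$ lie within $12t_q$ of $Q_q$. Hence
\[
\ds F\le\sum_{q\ge P}25\cdot2^{-q-10}\le2^{-P}.
\]
As $P$ can be taken arbitrarily large, it is enough to prove that $G\setminus(F\cup Z(\xi))$ is finite. We will use the following immediate property of the integers $m\in\N\setminus F$:
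\begin{equation}\label{far}
\text{if }q\ge P\text{ and }|n-m|\le5t_q,\quad\text{then}\quad d(n,Q_q)\ge7t_q.
\end{equation}
Write $\xi_k=\sum_na_{k,n}u_{k,n}$, so that $\phi(T^{-m}\xi)=\sum_k\phi(T^{-m}\xi_k)$.

\smallskip
We first show that, for each fixed $k$,
\begin{equation}\label{fixed}
\phi(T^{-m}\xi_k)\longrightarrow0\qquad\text{as }m\to\infty,\ m\notin F.
\end{equation}
By Fact \ref{F}, $|\phi(T^{-m}u_{k,n})|\le t_k$, and this quantity vanishes unless $|n-m|\le4t_k+|n_0|$. For such an $n$, \eqref{far} shows that the terms of index $q\ge\max(k,P)$ in \eqref{weights} are at least $H_k$. Thus $w_k(n)\ge\min(2^{-k},2^{-6t_P})$. Since $a_{k,n}w_k(n)\to0$ as $n\to\infty$, this proves \eqref{fixed}.

\smallskip
Let now $k>P$, and write $p=p(k)$. By \eqref{rho} and \eqref{powers}, we have $\phi(T^{-m}u_{k,n})=\alpha_k(n,m)+\beta_k(n,m)$ for $m\ge1$, where
\begin{align*}
\alpha_k(n,m)&=\one_{\{n-m<t_k\le n\}}\,\phi(T^{n-m}h_{k-1}),\\
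\beta_k(n,m)&=\sum_{s\in D_k}\bigl(\one_{I_{k,s}}(n-m)-\one_{I_{k,s}}(n)\bigr)\,\phi(T^{n-m-s}y_p).
\end{align*}
We estimate these two terms separately.

\smallskip
Choose $K_0\ge P$ such that $t_k^{-3}H_k\ge2\|\xi\|$ for all $k>K_0$. We claim that
\begin{equation}\label{alpha}
\sum_{n}|a_{k,n}\,\alpha_k(n,m)|\le\frac1{t_k}\qquad\text{if }k>K_0\text{ and }m\in G\setminus(F\cup Z(\xi)).
\end{equation}
By Fact \ref{F}, $|\alpha_k(n,m)|\le t_{k-1}$, and $\alpha_k(n,m)=0$ unless $n\ge t_k$ and $|n-m|\le5t_{k-1}$. There are at most $11t_{k-1}$ such integers $n$, so it suffices to check that $|a_{k,n}|\le t_k^{-3}$ for each of them.

-- If $n>4t_k$, then $w_k(n)=H_k$ by \eqref{far} and (W3). So $|a_{k,n}|\le\|\xi\|/H_k\le t_k^{-3}$.

-- If $n\le4t_k$, suppose that $|a_{k,n}|\ge t_k^{-3}$. Then $k\in\mathcal K(\xi)$ and $m\ge n_k-5t_{k-1}$. As $m\notin Z(\xi)$, it follows that $m>n_k+5t_{k-1}$. Moreover $m\le5t_k\le2^kt_k$. Lemma \ref{L3}, applied at the position $n_k$, gives $\|T^{-m}\xi\|\ge t_k^{-3}H_k\ge2\|\xi\|$. This contradicts $m\in G$.

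This proves \eqref{alpha}.

\smallskip
Suppose next that $k>P$, $m\notin F$ and $\beta_k(n,m)\ne0$. By Fact \ref{F}, there is $s\in D_k$ such that exactly one of $n-m$ and $n$ belongs to $I_{k,s}$, and
\begin{equation}\label{near}
|n-m-s|\le5t_p+|n_0|\le t_k.
\end{equation}
In particular $t_k\le n-m\le4t_k$. In the case of $c_0$, both $n-m$ and $n$ would then belong to $I_{k,s}$. So $\beta_k(n,m)$ always vanishes in that case.

In the case of $\ell^1$, the intervals $I_{k,s}$ are disjoint, so $|\beta_k(n,m)|\le2pt_p$. Since $n\ge t_k$ and $|n-m|\le4t_k$, we get from \eqref{far} and (W3) that $w_k(n)=\min\{H_k,2^{\,d(n,D_k)-p}\}$. There are two possibilities.

-- If $p<P$, then $w_k(n)\ge2^{-P}$ and $|\beta_k(n,m)|\le2Pt_P$.

-- If $p\ge P$, then $|n-m-s|\le6t_p$ by \eqref{near}. Hence $n-m\in I_{k,s}$ and $n\ge s+R_p$, which gives $m\ge R_p-6t_p>12t_p$. As $m\notin F$, it follows that $d(m,2R_p\Z)>12t_p$. Since $s\in2R_p\Z$, we obtain $d(n,D_k)\ge d(n,2R_p\Z)>6t_p$. Therefore $w_k(n)\ge2^{t_p}\ge2pt_p$.

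In both cases $|\beta_k(n,m)|\le Cw_k(n)$, where $C=2^{P+1}Pt_P$. Put $\varepsilon_K=C\sum_{k>K}\|\xi_k\|$ in the case of $\ell^1$, and $\varepsilon_K=0$ in the case of $c_0$. Then $\varepsilon_K\to0$, and
\begin{equation}\label{beta}
\sum_{k>K}\sum_n|a_{k,n}\,\beta_k(n,m)|\le\varepsilon_K\qquad\text{if }K\ge P\text{ and }m\notin F.
\end{equation}

\smallskip
Finally, fix $K\ge K_0$ such that $\varepsilon_K+\sum_{k>K}1/t_k<\delta/2$. By \eqref{alpha} and \eqref{beta}, every $m\in G\setminus(F\cup Z(\xi))$ satisfies
\[
\sum_{k\le K}|\phi(T^{-m}\xi_k)|>\frac\delta2.
\]
By \eqref{fixed}, there are only finitely many such $m$.
\end{proof}

All that is left is to choose the sequence $(t_k)$, and the two extreme choices allowed by \eqref{scales} give the two assertions of Theorem \ref{T}. In both cases $T$ is invertible by Lemma \ref{L1}. Let $\xi\in X$ be non-zero, and let $U$ be given by Lemma \ref{L4}.

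\medskip
For (a), take $t_{k+1}=2^{10}t_k$. Then $T$ is frequently hypercyclic by Lemma \ref{L2}. If $\mathcal K(\xi)$ is finite, so is $Z(\xi)$, and $\nt{T^{-1}}{\xi}{U}$ has density zero. Suppose that $\mathcal K(\xi)$ is infinite. For $k\in\mathcal K(\xi)$, Lemma \ref{L3} gives
\[
\|T^{-m}\xi\|\ge t_k^{-3}H_k\qquad\text{for all }m\in[5t_k,2^kt_k].
\]
Since $U$ is bounded, $\nt{T^{-1}}{\xi}{U}$ misses $[5t_k,2^kt_k]$ for infinitely many $k$, so its lower density is zero. In either case $\xi\notin\FRec(T^{-1})$.

\medskip
For (b), take $t_{k+1}=t_k^2$. Then $T$ is \uf ly hypercyclic by Lemma \ref{L2}. The interval of $Z(\xi)$ with index $j$ has at most $11t_{j-1}$ elements, all larger than $t_j/2$. So if $t_k/2\le N<t_{k+1}/2$, then
\[
\frac1N\,\#\bigl(Z(\xi)\cap[1,N]\bigr)\le\frac2{t_k}\sum_{j=1}^k11t_{j-1}\le\frac{44}{t_{k-1}}.
\]
Hence $Z(\xi)$ has density zero, and $\xi\notin\UFRec(T^{-1})$ by Lemma \ref{L4}. This completes the proof of Theorem \ref{T}.\qed

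\section{Further remarks and open questions}\label{S3}

We first supply the positive part of the answer to Question \ref{Q}.

\begin{proof}[Proof of Proposition \ref{P}]
Let $x\in\RRec(T)$, and let $M$ be the closure of $\{T^nx\,;\,n\ge0\}$. Since $T$ is a homeomorphism, $T(M)$ is the closure of $\{T^nx\,;\,n\ge1\}$, which contains $x$. So $T(M)=M$. In particular $M$ contains the backward orbit of $x$, and every tail of the forward orbit is dense in $M$.

(a) Suppose that $x\in\URec(T)$, and let $V$ be a closed neighbourhood of $x$. For some $L$, the forward orbit of $x$ lies in the closed set $\bigcup_{j=1}^LT^{-j}(V)$. This set then contains $M$, and hence all the points $T^{-m}x$. So $\nt{T^{-1}}{x}{V}$ meets $[m-L,m-1]$ for every $m>L$, and $x\in\URec(T^{-1})$. The reverse inclusion follows by symmetry.

(b) Let $V$ be a non-empty relatively open subset of $M$. The set $\nt{T}{x}{V}$ contains a translate of the set of return times of $x$ to one of its neighbourhoods. We may thus fix $0<\delta_V<\bd\nt{T}{x}{V}$. For $N\ge1$, let $O_{V,N}$ be the set of all $y\in M$ for which there is a finite interval $I\subseteq\N$ with $\#I\ge N$ and
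\[
\#\{j\in I\,;\,T^{-j}y\in V\}>\delta_V\,\#I.
\]
This set is open in $M$. Since $T^{-j}(T^nx)=T^{n-j}x$, it contains $T^nx$ for all large $n$, so it is dense. Let $V$ range over a countable base of the Polish space $M$. By Baire's theorem, the intersection of all the sets $O_{V,N}$ is dense in $M$, and its points belong to $\RRec(T^{-1})$.

(c) If $x\in\FRec(T)$, the same argument applies with $0<\delta_V<\di\nt{T}{x}{V}$ and with intervals $I$ of the form $[1,n]$. It produces a dense subset of $M$ contained in $\UFRec(T^{-1})$.
\end{proof}

Proposition \ref{P} shows that Theorem \ref{T} is optimal. The inverse of the first operator is \uf ly recurrent, and the inverse of the second one is reiteratively recurrent, so exactly one step of the hierarchy is lost in each case. Adding an identity summand as in the proof of Corollary \ref{C}, we also see that no two of frequent, \uf\ and reiterative recurrence coincide on a non-reflexive space with an unconditional basis. On $c_0$, these notions were already separated in \cite{BGLP}.

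\medskip
The vector $x$ of Lemma \ref{L2} has an irregularly visiting orbit in the sense of \cite{G}. Indeed, let $\phi$ be a coordinate functional and $U_0=\{\eta\in X\,;\,\phi(\eta)\ne0\}$. If $k$ is large and $4t_k<n<t_{k+1}$, then $\phi(T^nx)=\phi(\rho_k(n))=0$ by Fact \ref{F}. So $\nt{T}{x}{U_0}$ has positive upper density but eventually misses all the intervals $(4t_k,t_{k+1})$, and therefore has no density.

Moreover, the only probability measure invariant under one of our operators is the Dirac mass at $0$. Indeed, apply Birkhoff's theorem for $T^{-1}$ to the sets of a countable base: any invariant probability measure is carried by $\FRec(T^{-1})=\{0\}$.

\medskip
Our counterexamples transfer to every Banach space with a complemented subspace isomorphic to $\ell^1$ or $c_0$. Outside this class and that of reflexive spaces, the construction gives no information.

\begin{question}
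On which separable Banach spaces does frequent recurrence always pass to inverses? Are they the same as those on which \uf\ recurrence does?
\end{question}

Our proof also relies on long stretches of time during which the weights are very large, which suggests one more question.

\begin{question}
Can the operators of Theorem \ref{T} be chosen topologically mixing?
\end{question}

\end{document}
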